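\documentclass[prd,aps,amssymb,amsmath,tightenlines]{revtex4}

\def\half{{\textstyle{\frac{1}{2}}}}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\head#1{\vspace{.2cm}\leftline{\bf #1}\nobreak}

\begin{document}

\title{Smallest globally regular Hamiltonian for any linear constant-coefficient
evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every real linear constant-coefficient evolution equation of order $n\neq2$ is
derived from a single time-independent Hamiltonian with $\lceil n/2\rceil$
degrees of freedom. The Hamiltonian is real and analytic on the whole phase
space, has no adjustable constants, and yields all of the solutions and no
others. No smaller number of degrees of freedom is possible. For $n=2$, one
degree of freedom suffices precisely when the characteristic roots are $\lambda$
and $-k\lambda$ with $k$ a positive odd integer; otherwise two are needed. In
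every case there is a self-adjoint quantization in which the position operator
obeys the classical equation exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

How many degrees of freedom does it take to make a dissipative equation
Hamiltonian? For the damped oscillator
\begin{equation}
\ddot x+2\gamma\dot x+\kappa x=0
\label{e1}
\end{equation}
the traditional answer is two. Bateman \cite{r1} paired (\ref{e1}) with a mirror
oscillator that gains what the first one loses, and obtained a time-independent
quadratic Hamiltonian for the pair. Such doubling is still the standard tool for
nonconservative systems \cite{r2,r3,r4}. Applied to an equation of order $n$,
\begin{equation}
P(D)\,x=0,\qquad D\equiv d/dt,
\label{e2}
\end{equation}
where $P$ is a real monic polynomial, it uses $n$ degrees of freedom. A quadratic
form cannot in general do better. The characteristic polynomial of its linear
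Hamilton equations is even, so if $P(s)$ divides it, then so does $P(-s)$. When
these two polynomials have no common root, at least $n$ degrees of freedom are
required.

Nonquadratic Hamiltonians can be smaller. Chandrasekar, Senthilvelan, and
Lakshmanan \cite{r5} derived (\ref{e1}) from Hamiltonians with one degree of
freedom. Bender, Gianfreda, Hassanpour, and Jones \cite{r6} extended this to any
order. If the roots $\lambda_j$ of $P$ are distinct, their Hamiltonian is
\begin{equation}
H=\lambda_1xp+\sum_{j=2}^n b_j\,p^{1-\lambda_j/\lambda_1}.
\label{e3}
\end{equation}
The economy of (\ref{e3}) has a cost. It is in general complex and multivalued,
and it is singular at $p=0$. Also, any one choice of the $b_j$ gives only a
two-parameter family of solutions, so $n-2$ of the initial data must be stored in
the coupling constants. A change of initial conditions then changes the
Hamiltonian. Quantization was left as an open problem in Ref.~\cite{r6}.

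The difficulty is a global one. Near a point that is not an equilibrium, any
system of $2m$ first-order equations is Hamiltonian in suitable variables (the
Lie-Koenigs theorem \cite{r7}). However, the structures that this gives for
(\ref{e1}) are singular or multivalued \cite{r8}, and the known global
constructions require special hypotheses \cite{r9}.

In this paper we ask for one real Hamiltonian that is regular everywhere and
accounts for every solution. Let $\cS_P$ be the $n$-dimensional space of real
solutions of (\ref{e2}). Let $H$ be a real, smooth ($C^\infty$), time-independent
function on $\R^{2m}$ with canonical variables $(x,p),(x_2,p_2),\dots,(x_m,p_m)$.
We say that $H$ {\it generates} (\ref{e2}) if all of its trajectories exist for
all time and the set of functions $x(t)$ along these trajectories is exactly
$\cS_P$. Denote by $m(P)$ the least $m$ for which such an $H$ exists. Our main
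result is the following.

\vspace{.2cm}
{\it For every real polynomial $P$ of degree $n\geq1$,
\begin{equation}
m(P)=\lceil n/2\rceil,
\label{e4}
\end{equation}
with one class of exceptions: if $n=2$ and the roots are not of the form
$\lambda,-k\lambda$ with $k$ a positive odd integer, then $m(P)=2$. In all cases
the minimum is attained by a real-analytic Hamiltonian.}
\vspace{.2cm}

One inequality is immediate. The initial values $x,\dot x,\dots,x^{(n-1)}$ are
iterated Poisson brackets of $x$ with $H$, so they define a smooth map from
$\R^{2m}$ to $\R^n$. If $H$ generates (\ref{e2}), this map is onto. When $2m<n$
the image of a smooth map has measure zero. Hence $m(P)\geq\lceil n/2\rceil$. For
$n=1$ and $P=s-a$ the bound is attained by $H=axp$. It remains to show that the
bound is attained for all $n\geq3$, even though for even $n$ there is no variable
to spare, and to identify the exceptions at $n=2$.

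We proceed in order of increasing $n$. Section~\ref{s2} settles the second-order
case. Section~\ref{s3} gives a Hamiltonian with two degrees of freedom for the
third-order equation of a radiating charged oscillator, and Sec.~\ref{s4} treats
arbitrary order. In Sec.~\ref{s5} we quantize these Hamiltonians, and
Sec.~\ref{s6} contains a summary.

\section{Hamiltonians for a second-order equation}\label{s2}

Let $P(s)=s^2+2\gamma s+\kappa$ with arbitrary real $\gamma$ and $\kappa$. Two
degrees of freedom always suffice. One takes the time-dependent Hamiltonian of
Caldirola and Kanai \cite{r10} and replaces the time by a coordinate $\theta$ with
conjugate momentum $E$, as is usual in extended phase space \cite{r11}:
\begin{equation}
H=E+\half e^{-2\gamma\theta}p^2+\half\kappa e^{2\gamma\theta}x^2.
\label{e5}
\end{equation}
Because $\dot\theta=1$, we call the pair $(\theta,E)$ a {\it clock}.

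There are two situations in which one degree of freedom is enough. If the roots
are $\lambda,-\lambda$, then $\gamma=0$ and $H=\half(p^2+\kappa x^2)$ will do. If
the roots are $\lambda,-k\lambda$ with $\lambda\neq0$ and $k\geq3$ odd, then
$\lambda$ is real and (\ref{e3}) becomes a polynomial:
\begin{equation}
H=\lambda xp+\frac{p^{k+1}}{k+1},\qquad
x(t)=Ce^{\lambda t}-\frac{p(0)^k}{(k+1)\lambda}\,e^{-k\lambda t}.
\label{e6}
\end{equation}
Here $C$ is arbitrary, and so is $p(0)^k$ because $k$ is odd. Thus (\ref{e6})
gives every solution.

We claim that there are no other cases. Suppose that $\gamma\neq0$ and that a
smooth function $H(x,p)$ generates (\ref{e1}). We will show that the roots are $a$
and $-ka$ with $k\geq3$ odd. Subscripts on $H$ denote partial derivatives.

\head{An equilibrium point}
Let $c$ be a constant solution of (\ref{e1}). Thus $c=0$ if $\kappa\neq0$, while
$c$ is arbitrary if $\kappa=0$. On the line $x=c$ the velocity is
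$h(p)\equiv H_p(c,p)$. All initial data occur, so $h$ takes both signs. Choose a
point where $h$ is negative, and let $p_*$ be the nearest point in the closure of
the set where $h$ is positive. Then $h(p_*)=0$ and
\begin{equation}
\mbox{$h>0$ at points arbitrarily close to $p_*$, while $h\leq0$ on an interval on
one side of $p_*$.}
\label{e7}
\end{equation}
The trajectory through $z_*=(c,p_*)$ has $x(0)=c$ and $\dot x(0)=0$, so
$x(t)\equiv c$. If $\dot p$ were nonzero at $z_*$, this trajectory would sweep out
a neighborhood of $p_*$ in the line $x=c$, and $h$ would vanish there. This
contradicts (\ref{e7}). Therefore $z_*$ is an equilibrium.

Let $B$ be the $2\times2$ matrix of Hamilton's equations linearized at $z_*$, and
let $\ell=(1,0)$ represent $dx$. Equation (\ref{e1}) is an identity among the
functions $x$, $\dot x$, and $\ddot x$ on phase space. Its differential at $z_*$
reads $\ell P(B)=0$. Since $B$ is traceless, $B^2=-\det B$, and so
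$2\gamma\,\ell B=(\det B-\kappa)\ell$. Consequently
\begin{equation}
\ell B=a\ell,\qquad\mbox{that is,}\qquad dH_p=a\,dx\quad\mbox{at }z_*,
\label{e8}
\end{equation}
where $a$ is real and $P(a)=0$. The other eigenvalue of $B$ is $-a$, with an
eigenvector in the $p$ direction.

This already excludes nonreal roots. In fact it proves more. Every nonzero
solution of the underdamped equation crosses $x=0$ in both directions, so one such
solution forces $h$ to take both signs. Hence there is no smooth real Hamiltonian
on the plane all of whose trajectories solve the underdamped equation for all
time. Adjustable coupling constants cannot help.

\head{Two nonzero roots}
Let $\kappa\neq0$, call the other root $b$, and shift $p$ so that $z_*$ is the
origin. The origin is a saddle. By the stable-manifold theorem \cite{r12} there is
a smooth invariant curve $\Gamma$ tangent to the $p$ axis there. On $\Gamma$ we
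have $\dot p=f(p)$ with $f(0)=0$ and $f'(0)=-a$. The smooth local coordinate
$$\sigma=p\exp\int_0^p\left(-\frac{a}{f(p')}-\frac{1}{p'}\right)dp'$$
obeys $\dot\sigma=-a\sigma$. Write $\Gamma$ as $x=\phi(\sigma)$, where $\phi$ is
smooth and $\phi={\rm O}(\sigma^2)$. Then (\ref{e1}) becomes the Euler equation
\begin{equation}
P\!\left(-a\sigma\frac{d}{d\sigma}\right)\phi=0.
\label{e9}
\end{equation}
On either side of $\sigma=0$ its solutions are combinations of $|\sigma|^{-1}$ and
$|\sigma|^k$, where $k=-b/a$. (If $b=a$, the second function is replaced by
$|\sigma|^{-1}\log|\sigma|$.) Smoothness leaves two possibilities. The first is
$\phi\equiv0$. Then $\Gamma$ is an invariant piece of the $p$ axis and $h$ vanishes
on it, contrary to (\ref{e7}). The second is that $k\geq2$ is an integer and
$\phi=C\sigma^k$ with $C\neq0$.

In the second case $\dot x=bx$ on $\Gamma$, so the function $u=H_p-ax$ equals
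$(b-a)C\sigma^k$ on $\Gamma$. By (\ref{e8}), $du=0$ at the origin. Moving from
$\Gamma$ to the $p$ axis at fixed $p$ therefore changes $u$ by
${\rm O}(|\phi\sigma|)$, and
\begin{equation}
h(p)=u(0,p)=(b-a)Cp^k+{\rm O}(p^{k+1}).
\label{e10}
\end{equation}
If $k$ were even, $h$ would have the same strict sign on both sides of the origin,
contrary to (\ref{e7}). Thus $k$ is odd, as claimed.

\head{One zero root}
Let $\kappa=0$. We now have an equilibrium $z_*$ on every line $x=c$. Those with
$a\neq0$ are nondegenerate, hence isolated, and so there are at most countably
many of them. Choose $c$ such that $a=0$. The function $I=x+H_p/(2\gamma)$ is
conserved, and by (\ref{e8}) $dI=dx$ at $z_*$. Thus $(I,p)$ are local coordinates,
and $\{I,H\}=0$ means that $H=G(I)$ near $z_*$. Because $z_*$ is an equilibrium,
$G'(c)=0$, so $dH=0$ along the curve $I=c$. On that curve $H_p=0$ and hence $x=c$.
It follows that $h$ vanishes near $p_*$, which again contradicts (\ref{e7}). This
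case cannot occur, and the main result is proved for $n=2$.

\section{Hamiltonian for a third-order equation}\label{s3}

In (\ref{e5}) the variable $E$ has no effect on $x$, so the clock costs a degree of
freedom and supplies no solutions. To reach the bound (\ref{e4}) we make the clock
carry solutions of its own. The simplest illustration is
\begin{equation}
P(s)=(s-a)\left[(s-\alpha)^2+\beta^2\right]\qquad(\beta>0).
\label{e11}
\end{equation}
This includes the charged oscillator with radiation reaction,
$\tau\dddot x=\ddot x+\omega^2x$ with $\tau,\omega>0$. Indeed,
$\tau s^3-s^2-\omega^2$ is negative for $s\leq1/\tau$ and has positive slope for
$s\geq1/\tau$, so it has just one real root, which is simple. The quadratic
Hamiltonians known for this equation and its mirror image have three or four
degrees of freedom \cite{r13,r6}.

Let $v(\theta)=e^{\alpha\theta}\sin\beta\theta$ and define $\Theta(p,\theta)$ by
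\begin{equation}
\Theta_p=v(\Theta),\qquad\Theta(0,\theta)=\theta.
\label{e12}
\end{equation}
A solution of (\ref{e12}) is either constant or trapped between consecutive zeros
of $v$. Therefore $\Theta$ is analytic on the whole plane, and for each $p$ it is a
diffeomorphism in $\theta$. As for any one-dimensional flow, $\Theta_\theta>0$ and
$v(\Theta)=\Theta_\theta\,v(\theta)$. We claim that (\ref{e2}) is generated by
\begin{equation}
H=ap\left[x+Ev(\theta)\right]+\frac{E}{\Theta_\theta(p,\theta)}.
\label{e13}
\end{equation}
To see this, introduce
\begin{equation}
x_0=x+Ev(\theta),\qquad T=\Theta(p,\theta),\qquad\cE=E/\Theta_\theta.
\label{e14}
\end{equation}
The map from $(x,p,\theta,E)$ to $(x_0,p,T,\cE)$ is an analytic diffeomorphism of
$\R^4$. It is canonical because $\cE\,dT=E\,d\theta+Ev(\theta)\,dp$, which gives
$\cE\,dT-x_0\,dp=E\,d\theta-x\,dp$. In the new variables $H=ax_0p+\cE$ and
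$x=x_0-\cE v(T)$. Hence
\begin{equation}
x(t)=x_0(0)\,e^{at}-\cE\,e^{\alpha[T(0)+t]}\sin\beta[T(0)+t].
\label{e15}
\end{equation}
This is the general solution. The energy of the clock sets the amplitude of the
oscillating mode, and the reading of the clock sets its phase.

It may seem puzzling that a flow which preserves volume can reproduce an equation
whose solutions, for $a,\alpha<0$, all converge to zero. The explanation is that
the map from phase space to initial data is onto but not one-to-one. In
(\ref{e15}) the zero solution is carried by the whole plane $x_0=\cE=0$, along which
the trajectories keep moving. They need not approach one another in order that
$x(t)\to0$.

\section{Hamiltonian for an $n$th-order equation}\label{s4}

Let $n\geq3$, $m=\lceil n/2\rceil$, and $r=m-2$. As in Sec.~\ref{s3}, it is
convenient to use auxiliary canonical variables in which the motion is trivial. We
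take coordinates $q=(\theta,y,z_1,\dots,z_r)$ and conjugate momenta
$\xi=(E,\eta,\zeta_1,\dots,\zeta_r)$, and we define
\begin{eqnarray}
K&=&E+\half\Omega\left(y^2+\eta^2\right),\label{e16}\\
F&=&vE+w\eta+g+\sum_{j=1}^r\left(f_jz_j+f_{r+j}\zeta_j\right).\label{e17}
\end{eqnarray}
The coefficients $v$, $w$, $g$, and $f_j$ are real-analytic functions of
$(\theta,y)$ on the whole plane. Under the flow of $K$, $\theta$ advances by $t$,
the pair $(y,\eta)$ rotates with frequency $\Omega$, and the other variables are
constant. We will choose the coefficients so that $F(t)$ runs over exactly $\cS_P$
and so that $F$ is the coordinate $x$ of a global canonical system. The required
Hamiltonian is then $K$ expressed in that system.

\head{Making $F$ a canonical coordinate}
{\it Suppose that $w$ is positive and is bounded on each strip $|\theta|\leq M$.
Suppose also that one of the following holds:
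\begin{itemize}
\item[(i)] $v$ depends only on $\theta$, and its zeros are unbounded above and
below;
\item[(ii)] $|v|\leq C(1+|\theta|)\,w/(1+y^2)$ for some constant $C$.
\end{itemize}
Then there is a real-analytic canonical transformation of $\R^{2m}$ onto itself
after which $F$ is the coordinate $x$.}

To prove this, write $F=\xi\cdot X(q)+G(q)$, where
\begin{equation}
X=v\,\partial_\theta+w\,\partial_y+\sum_{j=1}^rf_{r+j}\,\partial_{z_j},\qquad
G=g+\sum_{j=1}^rf_jz_j.
\label{e18}
\end{equation}
Because $w>0$, the integral curves of $X$ can be parametrized by $y$, and they
satisfy $d\theta/dy=v/w$. In case (i), $\theta$ is confined between zeros of $v$.
In case (ii),
$$\left|\frac{d}{dy}\log(1+\theta^2)\right|\leq\frac{3C}{1+y^2}.$$
In either case $\theta(y)$ exists for all real $y$ and is bounded. The $z_j(y)$
follow by quadrature and also exist for all $y$. Since $w$ is bounded along the
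curve, the flow parameter $\sigma=\int_0^ydy'/w$ runs over the whole real line.

Thus the flow of $X$ is complete, and each integral curve crosses the hyperplane
$y=0$ once and transversally. Label a point $q$ by $q'=(\sigma,q_2',\dots,q_m')$,
where $q_2',\dots,q_m'$ are the values of $\theta,z_1,\dots,z_r$ at the crossing.
The map $q'\mapsto q$ is an analytic bijection of $\R^m$ with invertible Jacobian,
and in the new coordinates $X=\partial_\sigma$. If $\xi'$ denotes the momenta
conjugate to $q'$ under this point transformation, then $F=\xi_1'+G$. Finally, let
$W(q')=\int_0^\sigma G\,d\sigma'$ at fixed $q_2',\dots,q_m'$, and put
\begin{equation}
x=\xi_1'+\frac{\partial W}{\partial\sigma},\quad p=-\sigma,\qquad
x_j=q_j',\quad p_j=\xi_j'+\frac{\partial W}{\partial q_j'}\quad(2\leq j\leq m).
\label{e19}
\end{equation}
This is a shift of the momenta by a gradient, followed by an exchange of one
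coordinate with its momentum. It is canonical, analytic, and bijective, and $x=F$.
This proves the statement.

In what follows, $\cS_R$ denotes the space of real solutions of $R(D)x=0$. If
$P=QR$, then $R(D)$ maps $\cS_P$ onto $\cS_Q$ with kernel $\cS_R$. Thus $R(D)$
induces an isomorphism
\begin{equation}
\cS_P/\cS_R\cong\cS_Q
\label{e20}
\end{equation}
that commutes with translations in time.

\head{Equations with a nonreal root}
Write $P=QR$ with $Q=(s-\alpha)^2+\beta^2$ and $\beta>0$, and let $d$ be the
multiplicity of $Q$ in $P$. Take
\begin{equation}
v=\theta^{d-1}e^{\alpha\theta}\sin\beta\theta,
\label{e21}
\end{equation}
which satisfies (i). This function lies in $\cS_P$ but not in $\cS_R$. The real
multiples of the translates of any nonzero element of $\cS_Q$ fill $\cS_Q$. Hence,
by (\ref{e20}), every element of $\cS_P$ is the sum of $Ev(\theta_0+t)$, for some
$E$ and $\theta_0$, and an element of $\cS_R$. It is therefore enough that, for
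each initial value $\theta_0$, the remaining terms of $F$ run over exactly $\cS_R$.
Note that $R$ has degree $n-2\geq1$.

If $R$ has a real root $a$, take $\Omega=0$, $w=e^{a\theta}$, and $g=yu(\theta)$.
Choose $u,f_1,\dots,f_{2r}$ in $\cS_R$ so that together with $w$ they span $\cS_R$.
This is possible because $2r+2\geq n-2$. The remaining terms of $F$ are then a
combination, with arbitrary constant coefficients, of translates of a spanning
set. They run over $\cS_R$.

If $R$ has no real root, then $n$ is even and $2r=n-4$. No solution is positive
everywhere, so $w$ cannot be a solution. This is the reason for the oscillator in
(\ref{e16}). Let $\alpha'\pm i\Omega$ be roots of $R$ and take
$w=e^{\alpha'\theta}$ and $g=0$. Then
\begin{equation}
w\eta=e^{\alpha'(\theta_0+t)}\left[\eta(0)\cos\Omega t-y(0)\sin\Omega t\right]
\label{e22}
\end{equation}
runs over the two-dimensional space of solutions belonging to these roots. Choose
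$f_1,\dots,f_{2r}$ to span a complement of that space in $\cS_R$. Again the
remaining terms run over $\cS_R$.

The last two paragraphs also apply when $n=2$, with $m=2$, $R=P$, and $v=0$. This
gives an alternative to (\ref{e5}) that has the form (\ref{e16})--(\ref{e17}).

\head{Equations with real roots only}
Here no nonzero solution has infinitely many zeros, so we use (ii). We set
$\Omega=0$ from now on. For fixed values of the conserved variables we regard $F$
as a function of $\theta$. The functions $x(t)$ are precisely the translates of
these functions, all of which will lie in $\cS_P$. Thus we must show that every
solution has a translate of the form (\ref{e17}).

Given a factor $(s-a)(s-b)$ of $P$, define $v=v_0(\theta)/(1+y^2)$, where
\begin{equation}
(v_0,w)=\left\{\begin{array}{ll}
\left(e^{a\theta},\,e^{a\theta}+e^{b\theta}\right)&\quad(a\neq b),\\[2pt]
\left(\theta e^{a\theta},\,e^{a\theta}\right)&\quad(a=b).
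\end{array}\right.
\label{e23}
\end{equation}
Then $w>0$ and (ii) holds.

If $n$ is odd, then $n=2r+3$. Complete $v_0,w$ to a basis
$v_0,w,u,f_1,\dots,f_{2r}$ of $\cS_P$ and take $g=yu(\theta)$. The coefficients
$E/(1+y^2)$, $\eta$, $y$, $z_j$, and $\zeta_j$ can be assigned arbitrarily, so every
solution has the form (\ref{e17}).

If $n$ is even, then $n=2r+4$, and there is one coefficient too few. Translation
must supply the last parameter. Suppose that $P$ has at least two nonzero roots,
counted with multiplicity. Write $P=QR$ with $Q$ quadratic and $Q(0)\neq0$, and
take $(s-a)(s-b)$ to be a factor of $R$. Complete $v_0,w$ to a basis
$v_0,w,f_1,\dots,f_{2r}$ of $\cS_R$, extend this by $u_1,u_2$ to a basis of
$\cS_P$, and set
\begin{equation}
g=y\cos y\;u_1(\theta)+y\sin y\;u_2(\theta).
\label{e24}
\end{equation}
A solution now has the form (\ref{e17}) exactly when its coefficients
${\bf c}=(c_1,c_2)$ of $u_1,u_2$ lie on the spiral $(y\cos y,\,y\sin y)$.

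The spiral contains the origin, so let ${\bf c}\neq0$. By (\ref{e20}), translation
by $\tau$ sends ${\bf c}$ to $e^{\tau A}{\bf c}$, where the eigenvalues of the
matrix $A$ are the roots of $Q$. These are real and nonzero. Let $\rho(\tau)$ and
$\varphi(\tau)$ be continuous polar coordinates of $e^{\tau A}{\bf c}$. The radius
$\rho$ is unbounded on the real $\tau$ axis. The angle $\varphi$ is bounded,
because the orbit either lies on an eigenline of $A$ or never crosses it. Hence
$\rho-\varphi$ is an integer multiple of $2\pi$ for some $\tau$. At this $\tau$ the
orbit meets the spiral, with $y=\rho(\tau)$, as required.

\head{Degenerate zero frequency}
Two polynomials of each even degree $n\geq4$ remain. The first is $P=s^n$. It is
generated by the Ostrogradsky Hamiltonian \cite{r14}
\begin{equation}
H=\half p_m^2+\sum_{j=1}^{m-1}p_jx_{j+1}\qquad(x_1=x,\ p_1=p),
\label{e25}
\end{equation}
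for which $x,\dot x,\dots,x^{(n-1)}$ are the $2m$ canonical variables up to sign,
and $x^{(n)}=0$.

The second is $P=s^{n-1}(s-a)$ with $a\neq0$. Put $N=n-2$. The solutions are
\begin{equation}
ce^{a\theta}+A\theta^N+B\theta^{N-1}+(\mbox{lower powers of }\theta).
\label{e26}
\end{equation}
Define
\begin{equation}
u(\theta,y)=\theta^{N-1}\cos y+\theta^N\sin y,\qquad g=e^{a\theta}\sin(2y/3).
\label{e27}
\end{equation}
We choose $v,w,f_1,\dots,f_{2r}$ so that for each $y$ they span the same space as
$1,\theta,\dots,\theta^{N-2},u$. If $N\geq4$, we take $w=1$ and $v=\theta/(1+y^2)$,
and the $f_j$ are $\theta^2,\dots,\theta^{N-2},u$. Clearly (ii) holds. If $N=2$, we
take $w=1+u\sin y$ and $v=u/(1+y^2)$. With $\mu=\theta\sin y$ we have
$$w=1+\mu\cos y+\mu^2\geq\half(1+\mu^2),\qquad
|u|\leq|\theta|(1+|\mu|)\leq3|\theta|w.$$
Thus $w$ is positive and bounded on strips, and (ii) holds here too.

Translation by $\tau$ replaces $(c,A,B)$ by $(ce^{a\tau},A,B+NA\tau)$. The
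translate of (\ref{e26}) therefore has the form (\ref{e17}) if there is a $y$ such
that
\begin{equation}
ce^{a\tau}=\sin(2y/3),\qquad A\cos y-(B+NA\tau)\sin y=0.
\label{e28}
\end{equation}
If $c=A=0$, take $y=0$. If $c=0$ and $A\neq0$, take $y=3\pi/2$ and
$\tau=-B/(NA)$. If $c>0$, let $y$ range over $[\pi/4,5\pi/4]$, where $\sin(2y/3)$ is
positive. The first equation in (\ref{e28}) defines a continuous function
$\tau(y)$. This function has the same value at the two endpoints, since
$\sin(2y/3)=\half$ at both. The endpoints differ by $\pi$, so the left side of the
second equation takes opposite values at them and must vanish somewhere in the
interval. If $c<0$, the same argument applies on $[-5\pi/4,-\pi/4]$. All cases have
now been covered, and the main result is proved.

We remark that the conserved variables $z_j$ and $\zeta_j$ in (\ref{e17}) may be
frozen, that is, treated as coupling constants and absorbed into $g$. The
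construction of the canonical coordinate then applies with $r=0$. Except in the
case (\ref{e25}), this gives a family in the spirit of (\ref{e3}) that yields all
solutions, has two degrees of freedom and $2\lceil n/2\rceil-4$ coupling constants,
and is real and analytic everywhere. The underdamped oscillator shows that a
regular real family with one degree of freedom need not exist.

\section{Quantization}\label{s5}

Fractional powers of $p$ are an obstacle to quantizing (\ref{e3}) \cite{r6}. The
Hamiltonians above are free of this difficulty, and we now prove the following
(with $\hbar=1$).

\vspace{.2cm}
{\it Let $m=m(P)$, and let $\hat x$ be multiplication by the first coordinate in
$L^2(\R^m)$. There is a self-adjoint operator $\hat H$, and a core for $\hat x$
that is invariant under $\hat x$ and $e^{-i\hat Ht}$, on which
\begin{equation}
\hat x(t)=e^{i\hat Ht}\,\hat x\,e^{-i\hat Ht}\qquad\mbox{obeys}\qquad
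P(D)\,\hat x(t)=0.
\label{e29}
\end{equation}
The expectation values of $\hat x(t)$ in the normalized states of this core run
over exactly $\cS_P$.}
\vspace{.2cm}

We begin with the Hamiltonians of the form (\ref{e16})--(\ref{e17}), and we fix the
operator ordering in the variables $(q,\xi)$. A function $A=\xi\cdot X+G$ that is at
most linear in the momenta is assigned the usual symmetric operator
\begin{equation}
\hat A=-i\left(X\cdot\nabla+\half\,{\rm div}X\right)+G.
\label{e30}
\end{equation}
The operator $\hat K=-i\partial_\theta+\half\Omega(y^2-\partial_y^2)$ is the
self-adjoint generator of a translation combined with harmonic motion. Let $\cD$ be
the space of Schwartz functions of $q$ whose support is bounded in $\theta$. It is
invariant under $e^{-i\hat Kt}$. It is also invariant under $\hat F$, because on
each strip $|\theta|\leq M$ all of the coefficients chosen in Sec.~\ref{s4}, and
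their derivatives, grow at most polynomially in $y$.

Each step leading to (\ref{e19}) has a unitary counterpart. The first is the change
of variables $\psi(q)\mapsto|\det(\partial q/\partial q')|^{1/2}\psi(q(q'))$, which
turns $\hat F$ into $-i\partial_\sigma+G$. The second is multiplication by
$e^{iW}$, which removes $G$. The third is the Fourier transform in $\sigma$, which
turns $-i\partial_\sigma$ into $\hat x$. Let $U$ be the product of the three. The
first two map $C_c^\infty(\R^m)$ onto itself, and $-i\partial_\sigma$ is
essentially self-adjoint on this space. Hence $\hat F$ is essentially self-adjoint
on $C_c^\infty$, with closure $U^{-1}\hat xU$. The same is true on $\cD$, since
$\cD$ contains $C_c^\infty$ and $\hat F$ is symmetric on $\cD$. We define
\begin{equation}
\hat H=U\hat KU^{-1}
\label{e31}
\end{equation}
and take $U\cD$ as the core.

Let $F_t$ be the classical observable $F$ evolved for a time $t$. Conjugation by
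$e^{i\hat Kt}$ replaces $\theta$ by $\theta+t$ and $\hat\eta$ by
$\hat\eta\cos\Omega t-y\sin\Omega t$, and it leaves $\hat E$, $z_j$, and
$\hat\zeta_j$ unchanged. It also fixes $y$ when $\Omega=0$, and when $\Omega\neq0$
the coefficients in (\ref{e17}) do not depend on $y$. In both cases $F_t$ is at
most linear in the momenta and $e^{i\hat Kt}\hat Fe^{-i\hat Kt}=\hat F_t$ on $\cD$.
Let $e_0,\dots,e_{n-1}$ be the solutions of (\ref{e2}) with
$e_j^{(l)}(0)=\delta_{jl}$, and let $A_j$ be the $j$th time derivative of $F_t$ at
$t=0$. The classical result says that $F_t=\sum_je_j(t)A_j$. The rule (\ref{e30}) is
linear, so
\begin{equation}
e^{i\hat Kt}\hat Fe^{-i\hat Kt}=\sum_{j=0}^{n-1}e_j(t)\,\hat A_j\qquad\mbox{on }\cD.
\label{e32}
\end{equation}
This proves (\ref{e29}), and it shows that every expectation value lies in $\cS_P$.

To obtain all of $\cS_P$, consider a packet $\psi=\chi(q)e^{i\xi_0\cdot q}$, where
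$\chi$ is real, smooth, normalized, and supported near $q_0$. Integration by parts
gives
$$\langle\psi,\hat A_j\psi\rangle=\int\chi(q)^2A_j(q,\xi_0)\,dq,$$
which tends to $A_j(q_0,\xi_0)$ as the support shrinks. The classical map
${\bf A}=(A_0,\dots,A_{n-1})$ is continuous and onto $\R^n$. Given initial data
${\bf A}_*$, choose $n+1$ phase-space points whose images are the vertices of a
simplex with ${\bf A}_*$ in its interior. After a small displacement their
$q$ coordinates are distinct. Sufficiently narrow packets $\psi_0,\dots,\psi_n$ at
these points have disjoint supports, and their mean values still span a simplex
containing ${\bf A}_*$. Let $c_i\geq0$ be the barycentric coordinates of
${\bf A}_*$ in this simplex. The $\hat A_j$ are differential operators, so there are
no cross terms, and the normalized state $\sum_i\sqrt{c_i}\,\psi_i$ has mean value
exactly ${\bf A}_*$.

The remaining Hamiltonians are handled in the same way, with $\cD$ the full
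Schwartz space. For the quadratic ones, namely $axp$, $\half(p^2+\kappa x^2)$, and
(\ref{e25}), we take $K=H$, $F=x$, and $U=1$. The Weyl-ordered $\hat K$ is
essentially self-adjoint, its group preserves $\cD$, and it moves the canonical
operators by the classical linear flow \cite{r15}. For (\ref{e6}) we use the
canonical variables $q=p$ and $\xi=-x-p^k/[(k+1)\lambda]$, in which
\begin{equation}
K=-\lambda q\xi,\qquad F_t=-e^{\lambda t}\xi-\frac{e^{-k\lambda t}q^k}{(k+1)\lambda}.
\label{e33}
\end{equation}
Here $\hat K$ generates dilations, $F_t$ is at most linear in $\xi$, and $U$ is
built as before with $\sigma=-q$. This completes the proof.

Two limitations should be noted. We have quantized the evolution equation through
new Hamiltonians, and not the complex Hamiltonian (\ref{e3}) itself. Also, the
spectrum of (\ref{e31}) is the whole real line, so, as in Bateman's model, there is
no ground state.

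\section{Summary}\label{s6}

We have found the least number of degrees of freedom with which one real, globally
smooth, time-independent Hamiltonian can produce exactly the solutions of a linear
constant-coefficient equation. It is $\lceil n/2\rceil$, about half of what a
quadratic Hamiltonian generically needs. The only exceptions occur at second order,
and they include the damped oscillator in all three of its regimes. The optimal
Hamiltonians are real-analytic and contain no information about the initial data.
They are not elementary functions in general, but they are obtained by solving one
scalar first-order equation and performing quadratures. Each can be quantized so
that the position operator satisfies the original equation. We do not know how many
degrees of freedom are needed if the Hamiltonian is also required to be bounded
below, or if the evolution equation is nonlinear.

\end{document}
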